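\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}[1]{{\mathbb E}\left[#1\right]}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\mus}{\tilde\mu}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the scaling theorem\\ for cascades in mixed asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacry, Gloter, Hoffmann and Muzy determined the almost sure scaling exponents of the partition function of $2^{j\chi}$ independent Mandelbrot cascades observed at resolution $2^{-j}$. We give a short proof of their theorem, for all real orders, which assumes no earlier result on cascades. It rests on an elementary inequality for sums of independent positive variables. Because this inequality has constant one, it yields a law of large numbers without any centering. We also find the exponents in the range where the moments of the total mass diverge. This removes the restriction on $\chi$ and corrects one case of the 2008 statement. The scaling of the extreme masses and the box-counting multifractal formalism follow in a few lines.
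\end{abstract}

\section{Introduction}

Mandelbrot's multiplicative cascades \cite{Man74,KP76}, or $\mathcal M$-cascades, are a standard model of intermittency in turbulence and finance. They are usually compared with data through the partition function, the sum of the $p$-th powers of the masses of small intervals. For a single cascade, the scaling exponent of this sum agrees with that of its mean between two critical values of $p$, and is linear in $p$ beyond them \cite{Mol96,OW00}.

A record of length $L$, sampled with step $l$, may however contain many independent cascades of length $T$. In the \emph{mixed asymptotics} of \cite{MBK06,BGHM}, their number $N_T=L/T$ grows like $(T/l)^\chi$, where $\chi>0$ is fixed. The main theorem of Bacry, Gloter, Hoffmann and Muzy \cite[Theorem~2]{BGHM} gives the scaling exponents in this regime, and shows that the critical values move apart as $\chi$ increases.\footnote{Statements of \cite{BGHM} are quoted from the arXiv text of May 2008. We have not compared their wording with the journal version.} Their proof has four ingredients:
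\begin{itemize}
\item[(a)] the theorems of Kahane and Peyri\`ere \cite{KP76} and Molchan \cite{Mol96} on the positive and negative moments of the total mass;
\item[(b)] the von Bahr--Esseen inequality \cite{BE65}, applied to the centered partition functions of the $N_T$ cascades;
\item[(c)] a moment bound for one cascade, adapted from \cite{RSGW03}, in which the partition function is squared and the pairs of leaves are sorted by their last common ancestor;
\item[(d)] a convexity argument beyond the critical values.
\end{itemize}
We know of no other proof in the mixed regime. Lude\~na and Soulier \cite{LS14} quote the result for cascades. Duvernet's extension to continuous cascades \cite{Duv09} relies again on the von Bahr--Esseen inequality, as does Biggins' martingale method for one tree \cite{Big92}.

We replace (b), (c) and the positive half of (a) by one lemma with a three-line proof. Its main case says that if $X=\sum_i X_i$ is a sum of independent nonnegative variables and $\EE X=1$, then
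\begin{equation}\label{eq:key}
\EE{X^q}\le 1+\sum_i\EE{X_i^q},\qquad 1<q\le2 .
\end{equation}
We apply it first to the two halves of a cascade, and then to the $N_T$ cascades. The constant term is exactly $1$, so the normalized partition function has a $q$-th moment exponentially close to $1$. A positive variable of mean $1$ with this property must itself be close to $1$. Thus nothing needs to be centered, and no sum over pairs appears. The negative half of (a) follows from a short truncation, and (d) is condensed into one two-sided bound. The deepest tool used is the martingale convergence theorem.

The individual tools have a history. Inequality \eqref{eq:key} and its proof are the easy case of Rosenthal's inequality for positive variables \cite{Ros70}, and the same computation underlies the spine proofs of Hardy and Harris \cite{HH06}. Moment recursions along the star equation go back to \cite{KP76}; see \cite{Heu14} for an exposition. The idea of (d) is classical \cite{BPP93,Mol96,RSGW03} and is the one used in \cite{BGHM}. What we add is the observation that \eqref{eq:key} alone gives the law of large numbers in the mixed regime, and a comparison between two values of $\chi$ which settles the case of diverging moments. In that case the exponent of the largest mass was predicted by Muzy, Bacry and Kozhemyak \cite[Section~IV]{MBK06}, by a non-rigorous analysis of traveling fronts.

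Section~\ref{sec:def} fixes the notation. Section~\ref{sec:mixed} states and proves the scaling theorem, then derives the results of \cite{BGHM} on extreme masses and on ``negative dimensions''. The two lemmas are proved in Appendix~\ref{app}.

\section{$\mathcal M$-cascades: construction and basic properties}\label{sec:def}

\subsection{Construction}

We take $T=1$, since another choice multiplies all the masses below by a constant. Throughout the paper, $W$ is a random variable such that
\begin{equation}\label{eq:hyp}
\begin{gathered}
\EE W=1,\qquad \EE{W\log_2W}<1,\qquad \PP(W=1)<1,\\
\PP(W>0)=1,\qquad \EE{W^p}<\infty\ \text{ for all }p\in\R .
\end{gathered}
\end{equation}
These are the standing assumptions of \cite{BGHM}. Let $(W_r)$ be independent copies of $W$ indexed by the nonempty binary words. For $r\in\{0,1\}^j$, let $r|i$ be its prefix of length $i$ and $\overline r$ the integer with binary digits $r$. Set $I_{j,k}=[k2^{-j},(k+1)2^{-j}]$, and let $\mu_j$ be the measure on $[0,1]$ with density $\prod_{i=1}^jW_{r|i}$ on $I_{j,\overline r}$.

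The masses $\mu_j(I)$ of a dyadic interval $I$ form a nonnegative martingale, so $\mu_j$ almost surely has a weak limit $\mu_\infty$. By Fatou's lemma, $\EE{\mu_\infty(U)}\le|U|$ for open $U$. Hence, almost surely, no dyadic point is an atom, and $\mu_j(I)\to\mu_\infty(I)$. Factoring out the first weight gives the star equation
\begin{equation}\label{eq:star}
\mu_\infty(I_{j,\overline{ir}})=\frac{W_i}2\,\bar\mu^{(i)}_\infty(I_{j-1,\overline r}),
\qquad i\in\{0,1\},\quad r\in\{0,1\}^{j-1}.
\end{equation}
Here $\bar\mu_\infty^{(i)}$ is the cascade built on the weights strictly below $i$. It has the law of $\mu_\infty$, and $W_0,W_1,\bar\mu_\infty^{(0)},\bar\mu_\infty^{(1)}$ are independent.

\subsection{Moments and partition function}

Define $\tau(p)=p-\log_2\EE{W^p}-1$, so that
\begin{equation}\label{eq:tau}
2\,\EE{(W/2)^p}=2^{-\tau(p)} .
\end{equation}
By \eqref{eq:hyp}, $\tau$ is smooth, $\tau''<0$, $\tau(0)=-1$, $\tau(1)=0$ and $\tau'(1)>0$. Thus $\tau>0$ on $(1,p_c)$, where
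\[
p_c=\sup\{p>1\mid\tau(p)>0\}\in(1,\infty].
\]
Lemma~\ref{lem:mom} shows that the total mass $Z=\mu_\infty([0,1])$ is almost surely positive, and that $\EE{Z^p}<\infty$ for every real $p<p_c$. In particular all dyadic intervals have positive mass, and the partition function
\[
\cS_\mu(j,p)=\sum_{k=0}^{2^j-1}\mu_\infty(I_{j,k})^p
\]
is defined for all $p\in\R$.

\section{$\mathcal M$-cascades in mixed asymptotics}\label{sec:mixed}

\subsection{Notation and critical exponents}

Let $\mus$ be the measure on $[0,\infty)$ obtained by placing independent copies of $\mu_\infty$ on the intervals $[m,m+1]$, $m=0,1,\dots$. Fix $\chi>0$, put $N_T=\lfloor2^{j\chi}\rfloor$ and $N=2^jN_T$, and define
\[
\cS_\chi(j,p)=\sum_{k=0}^{N-1}\mus(I_{j,k})^p,
\qquad
t_j(p)=-\frac1j\log_2\cS_\chi(j,p).
\]
So $\cS_\chi(j,p)$ is a sum of $N_T$ independent copies of $\cS_\mu(j,p)$. By H\"older's inequality, $t_j$ is concave.

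With $d(p)=p\tau'(p)-\tau(p)$, the critical exponents are
\[
p_\chi^+=\inf\{p\ge1\mid d(p)\le-\chi\}\in(1,\infty],\qquad
p_\chi^-=\sup\{p\le0\mid d(p)\le-\chi\}\in[-\infty,0).
\]
When they are finite we set $h_\chi^\pm=\tau'(p_\chi^\pm)$. Since $d'(p)=p\tau''(p)$, the function $d$ is strictly increasing on $(-\infty,0]$ and strictly decreasing on $[0,\infty)$. It is positive at $0$ and $1$. Therefore
\begin{equation}\label{eq:crit}
d>-\chi\ \text{ on }(p_\chi^-,p_\chi^+),
\qquad\text{and}\qquad
\tau(p_\chi^\pm)-\chi=h_\chi^\pm p_\chi^\pm\ \text{ if $p_\chi^\pm$ is finite}.
\end{equation}
Finally, let $J=\bigl(p_\chi^-,\min(p_\chi^+,p_c)\bigr)$, an open interval containing $[0,1]$.

\subsection{Scaling exponents}

\begin{theo}[Scaling of the partition function]\label{th:main}
Assume \eqref{eq:hyp} and let $\chi>0$. Almost surely, the following holds for all $p\in\R$.
\begin{itemize}
\item[\rm(i)] If $p_\chi^+\le p_c$, then
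\begin{equation}\label{eq:main}
\lim_{j\to\infty}t_j(p)=
\begin{cases}
\tau(p)-\chi, & p_\chi^-<p<p_\chi^+,\\
h_\chi^+p, & p\ge p_\chi^+,\\
h_\chi^-p, & p\le p_\chi^-.
\end{cases}
\end{equation}
\item[\rm(ii)] If $p_c<p_\chi^+$, then \eqref{eq:main} holds for $p<p_c$, and $\lim_jt_j(p)=-\chi p/p_c$ for $p\ge p_c$.
\end{itemize}
\end{theo}

\begin{rem}
Theorem~2 of \cite{BGHM} asserts \eqref{eq:main} under either of two assumptions. The first is that $p_\chi^+<\infty$ and $\tau(p_\chi^+)>0$, which falls under (i). The second is that $p_\chi^+=\infty$. It enters their proof through their Remark~1, according to which it forces $p_c=\infty$; and if $p_c=\infty$, then (i) applies again.

That implication can fail, as the next remark shows. When $p_c<p_\chi^+=\infty$, part (ii) proves \eqref{eq:main} for $p\le p_c$ and disproves it for every $p>p_c$. Indeed, $(\tau(p)-\chi)/p$ then has derivative $(d(p)+\chi)/p^2>0$ on $(0,\infty)$, and equals $-\chi/p_c$ at $p_c$. So Theorem~\ref{th:main} contains every case in which the original statement is true.
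\end{rem}

\begin{rem}
Let $W=3$ with probability $1/4$ and $W=1/3$ otherwise. Then \eqref{eq:hyp} holds, since $\EE W=1$ and $\EE{W\log_2W}=\frac12\log_23<1$. We have
\[
\tau(p)=1+p(1-\log_23)-\log_2(1+3^{1-2p}).
\]
Hence $d(p)$ decreases strictly to $-1$ as $p\to\infty$, and $p_\chi^+=\infty$ for all $\chi\ge1$. But $\tau(2)=\log_2(6/7)<0$, so $p_c<2$.
\end{rem}

\begin{theo}[Scaling of the extreme masses]\label{th:ext}
Assume \eqref{eq:hyp}. If $\min(p_\chi^+,p_c)<\infty$, then almost surely
\[
\lim_{j\to\infty}-\frac1j\log_2\max_{0\le k<N}\mus(I_{j,k})=
\begin{cases}
h_\chi^+, & p_\chi^+\le p_c,\\
-\chi/p_c, & p_c<p_\chi^+.
\end{cases}
\]
If $p_\chi^->-\infty$, the corresponding limit for the minimum is almost surely $h_\chi^-$.
\end{theo}

This is Theorem~3 of \cite{BGHM}, with the value for the maximum corrected when $p_c<p_\chi^+$.

Sections~\ref{sec:in} and~\ref{sec:out} contain the whole proof of Theorem~\ref{th:main}(i). Section~\ref{sec:heavy} is needed only for the complement (ii). Theorem~\ref{th:ext} is deduced in Section~\ref{sec:ext}.

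\subsection{Proofs of Theorems \ref{th:main} and \ref{th:ext}}

\subsubsection{Proof of Theorem \ref{th:main} for $p\in J$}\label{sec:in}

\begin{prop}\label{prop:lln}
For every $p\in J$, almost surely,
\[
Y_j:=\frac{2^{j\tau(p)}\,\cS_\chi(j,p)}{N_T\,\EE{Z^p}}\longrightarrow1 .
\]
\end{prop}

\begin{proof}
The variable $Y_j$ is the average of $N_T$ independent copies of $M_j=2^{j\tau(p)}\cS_\mu(j,p)/\EE{Z^p}$. By \eqref{eq:star},
\[
M_j=A_0M_{j-1}^{(0)}+A_1M_{j-1}^{(1)},\qquad A_i=2^{\tau(p)}(W_i/2)^p,
\]
where the $M_{j-1}^{(i)}$ are copies of $M_{j-1}$ and the four factors are independent. By \eqref{eq:tau}, $\EE{A_i}=1/2$. Since $M_0=Z^p/\EE{Z^p}$, it follows that $\EE{M_j}=\EE{Y_j}=1$.

The function $q\mapsto q\tau(p)-\tau(pq)$ vanishes at $q=1$, where its derivative is $-d(p)<\chi$. So we can fix $q\in(1,2]$ with $pq<p_c$ and
\[
\rho:=2\,\EE{A_0^q}=2^{q\tau(p)-\tau(pq)}<2^{\chi(q-1)} .
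\]
Then $\EE{M_0^q}<\infty$ by Lemma~\ref{lem:mom}. Inequality \eqref{eq:key} (Lemma~\ref{lem:key}), applied to $M_j$ and to $Y_j$, gives
\[
\EE{M_j^q}\le1+\rho\,\EE{M_{j-1}^q},
\qquad
\EE{Y_j^q}\le1+N_T^{1-q}\,\EE{M_j^q}.
\]
Hence $\EE{Y_j^q}-1\le C\,2^{-j\chi(q-1)}(1+\rho+\dots+\rho^j)$, with $C$ independent of $j$. This bound is summable, because $2^{\chi(q-1)}>\max(1,\rho)$.

Let $\Phi(y)=y^q-1-q(y-1)$. This function is strictly decreasing on $[0,1]$, strictly increasing on $[1,\infty)$, and zero at $1$. As $\EE{Y_j}=1$,
\[
\mathbb E\Bigl[\sum_j\Phi(Y_j)\Bigr]=\sum_j\bigl(\EE{Y_j^q}-1\bigr)<\infty .
\]
So $\Phi(Y_j)\to0$ almost surely, and therefore $Y_j\to1$.
\end{proof}

Taking logarithms, we get an event of probability one on which $t_j\to\tau-\chi$ at all rational points of $J$. The $t_j$ are concave and $\tau$ is continuous, so on this event the convergence holds throughout $J$. We work on this event from now on.

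\subsubsection{Proof of Theorem \ref{th:main} beyond $p_\chi^\pm$}\label{sec:out}

Let $c$ be a finite endpoint of $J$, of either sign, and suppose that $p/c\ge1$. For $0<u/c<v/c<1$,
\[
\frac pv\,t_j(v)\ \le\ t_j(p)\ \le\ t_j(v)+(p-v)\,\frac{t_j(v)-t_j(u)}{v-u}.
\]
The left inequality says that $\cS_\chi(j,p)^{v/p}\le\cS_\chi(j,v)$, which holds because $x\mapsto x^{v/p}$ is subadditive. The right one is the concavity of $t_j$. Since $u,v\in J$, letting $j\to\infty$ and then $u,v\to c$ gives
\begin{equation}\label{eq:squeeze}
\frac pc\,(\tau(c)-\chi)\ \le\ \liminf_jt_j(p)\ \le\ \limsup_jt_j(p)\ \le\ \tau(c)-\chi+(p-c)\tau'(c).
\end{equation}
If $c=p_\chi^\pm$, both ends equal $h_\chi^\pm p$ by \eqref{eq:crit}. This completes the proof of (i), and of (ii) for $p<p_c$. \qed

\subsubsection{Proof of Theorem \ref{th:main}(ii) for $p\ge p_c$}\label{sec:heavy}

Here $p_c$ is an endpoint of $J$ and $\tau(p_c)=0$, so \eqref{eq:squeeze} gives $\liminf_jt_j(p)\ge-\chi p/p_c$.

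For the opposite bound we look at the same cascades at a finer resolution. Let $\chi'=-d(p_c)=-p_c\tau'(p_c)$. We have $\chi'>0$ because $\tau$ is strictly concave and vanishes at $1$ and $p_c$, and $\chi'<\chi$ by \eqref{eq:crit}. Moreover $p_{\chi'}^+=p_c$, so (i) applies to $\chi'$, with $h_{\chi'}^+=-\chi'/p_c$.

Put $j'=\lfloor j\chi/\chi'\rfloor$. Then $j'\ge j$ and $\lfloor2^{j'\chi'}\rfloor\le\lfloor2^{j\chi}\rfloor$. As $p>1$, subdividing intervals and discarding cascades can only decrease the partition function. Hence $\cS_\chi(j,p)\ge\cS_{\chi'}(j',p)$, and almost surely, for all $p\ge p_c$,
\[
\limsup_jt_j(p)\le\frac\chi{\chi'}\,h_{\chi'}^+\,p=-\frac{\chi p}{p_c}.
\]
This proves (ii). \qed

\subsubsection{Proof of Theorem \ref{th:ext}}\label{sec:ext}

Let $x_j$ be the largest of the $N$ masses if $p>0$, and the smallest if $p<0$. Then $x_j^p\le\cS_\chi(j,p)\le2^{j(1+\chi)}x_j^p$, so $-j^{-1}\log_2x_j$ is within $(1+\chi)/|p|$ of $t_j(p)/p$. By Theorem~\ref{th:main}, $t_j(p)/p$ tends to the announced constant once $|p|$ is large. Let $j\to\infty$ and then $p\to\pm\infty$. \qed

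\subsection{Box counting and ``negative dimensions''}

Let $D(h)=\inf_p(ph-\tau(p))$, so that $D(h)=ph-\tau(p)$ when $h=\tau'(p)$. For $\varepsilon>0$, set
\[
n_j(h,\varepsilon)=\#\bigl\{0\le k<N\mid2^{-j(h+\varepsilon)}\le\mus(I_{j,k})\le2^{-j(h-\varepsilon)}\bigr\}.
\]

\begin{theo}\label{th:box}
Assume \eqref{eq:hyp}. Almost surely, for all $p\in J$ and $\varepsilon>0$, with $h=\tau'(p)$,
\[
\limsup_{j\to\infty}\Bigl|\frac1j\log_2n_j(h,\varepsilon)-\chi-D(h)\Bigr|\le|p|\,\varepsilon .
\]
\end{theo}

If $p_\chi^\pm$ are finite and $\tau(p_\chi^+)>0$, then $\tau'(J)=(h_\chi^+,h_\chi^-)$, and letting $\varepsilon\to0$ gives Theorem~4 of \cite{BGHM}. The proof is the usual tilting argument of large deviation theory \cite{Ell84}. It does not depend on the sign of $D(h)$.

\begin{proof}
Take $s>0$ with $p\pm s\in J$. The intervals not counted by $n_j(h,\varepsilon)$ contribute to $\cS_\chi(j,p)$ at most
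\[
2^{js(h-\varepsilon)}\cS_\chi(j,p+s)+2^{-js(h+\varepsilon)}\cS_\chi(j,p-s).
\]
By Theorem~\ref{th:main}, these two terms have exponential rates
\[
\chi-\tau(p\pm s)\pm sh-s\varepsilon=\chi-\tau(p)-s\varepsilon+o(s).
\]
For small $s$ they are therefore negligible compared with $\cS_\chi(j,p)$. So the $n_j(h,\varepsilon)$ remaining terms add up to $2^{j(\chi-\tau(p)+o(1))}$. Each of them lies between $2^{-j(ph+|p|\varepsilon)}$ and $2^{-j(ph-|p|\varepsilon)}$, and the claim follows.
\end{proof}

\appendix

\section{Two lemmas for the proof of Theorem \ref{th:main}}\label{app}

\begin{lem}\label{lem:key}
Let $X=X_1+\dots+X_n$ be a sum of independent nonnegative variables with $\EE X=1$, and let $q>1$. If $a,b>0$ satisfy $(x+y)^{q-1}\le ax^{q-1}+by^{q-1}$ for all $x,y\ge0$, then
\[
\EE{X^q}\le a\sum_i\EE{X_i^q}+b\,\EE{X^{q-1}}.
\]
In particular, \eqref{eq:key} holds for $q\le2$.
\end{lem}

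\begin{proof}
We have
\[
X^q=\sum_iX_iX^{q-1}\le a\sum_iX_i^q+b\sum_iX_i(X-X_i)^{q-1}.
\]
Take expectations, noting that $X-X_i$ is independent of $X_i$ and at most $X$. If $q\le2$, we may take $a=b=1$, and $\EE{X^{q-1}}\le1$ by Jensen's inequality.
\end{proof}

The next statement is due to Kahane and Peyri\`ere \cite{KP76} for $p>0$ and to Molchan \cite{Mol96} for $p<0$. For negative moments we let one branch supply a small factor in front of the other. This idea appears in proofs by Laplace transforms, such as that of Liu \cite{Liu01}; here it is applied directly to the moments.

\begin{lem}\label{lem:mom}
Under \eqref{eq:hyp}, $Z>0$ almost surely, and $\EE{Z^p}<\infty$ for every real $p<p_c$.
\end{lem}

\begin{proof}
\emph{Positive moments.} Let $1<q<p_c$, so that $\tau(q)>0$. Choose $\delta>0$ such that $a=(1+\delta)^{q-1}<2^{\tau(q)}$, and put $b=(1+1/\delta)^{q-1}$. These constants satisfy the condition of Lemma~\ref{lem:key}, as one sees by separating the cases $y\le\delta x$ and $y>\delta x$.

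The martingale $Z_n=\mu_n([0,1])$ has mean $1$, and $\|Z_{n-1}\|_q\le\|Z_n\|_q<\infty$. Also $Z_n=(W_0Z_{n-1}^{(0)}+W_1Z_{n-1}^{(1)})/2$, where the $Z_{n-1}^{(i)}$ are copies of $Z_{n-1}$ and the four factors are independent. Lemma~\ref{lem:key}, \eqref{eq:tau} and Jensen's inequality give
\[
\|Z_n\|_q^q\le a2^{-\tau(q)}\|Z_n\|_q^q+b\,\|Z_n\|_q^{q-1},
\qquad\text{so}\qquad
\|Z_n\|_q\le\frac b{1-a2^{-\tau(q)}} .
\]
Thus $Z_n\to Z$ in $L^q$. This gives $\EE Z=1$ and settles $0\le p<p_c$.

\emph{Negative moments.} By \eqref{eq:star}, $Z=(W_0Z^{(0)}+W_1Z^{(1)})/2$, where $Z^{(i)}=\bar\mu_\infty^{(i)}([0,1])$. So $\PP(Z=0)=\PP(Z=0)^2$, and $\EE Z=1$ forces $Z>0$ almost surely.

Fix $p<0$ and put $V=Z^p$, $V_i=(Z^{(i)})^p$ and $B_i=\max\bigl(1,(W_i/2)^p\bigr)$. Then $V\le B_iV_i$ for both values of $i$. Since $B_0V_0$ is almost surely finite and $\EE{B_1}<\infty$, there is $K>0$ with $\PP(B_0V_0>K)\,\EE{B_1}\le1/2$. Use the bound with $i=0$ when $B_0V_0\le K$, and the bound with $i=1$ otherwise. As $B_1\ge1$, we get for every $n\ge1$
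\[
\min(V,n)\le K+\mathbf 1_{\{B_0V_0>K\}}\,B_1\min(V_1,n).
\]
The three factors of the last term are independent, and $V_1$ has the law of $V$. Hence $\EE{\min(V,n)}\le K+\frac12\EE{\min(V,n)}$, that is, $\EE{\min(V,n)}\le2K$. Letting $n\to\infty$ gives $\EE{Z^p}\le2K$.
\end{proof}

\end{document}
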